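# A short proof of Guilhot's theorem on the lowest two-sided cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guilhot proved that, for arbitrary positive parameters, the lowest two-sided cell of an affine Weyl group consists of exactly $|W_0|$ left cells. We give a short proof that uses only textbook facts about alcoves and the Kazhdan–Lusztig basis and treats all types at once. It rests on a rearrangement inequality for four numbers and on the fact that a nonzero bar-invariant Laurent polynomial has nonnegative degree.

## 1. Introduction

Let $(W,S)$ be an irreducible affine Weyl group with length function $\ell$ and finite Weyl group $W_0$. We write $x\cdot y$ for a product in which the lengths add. Let $L:W\to\mathbb Z$ be a positive weight function: $L(x\cdot y)=L(x)+L(y)$, and $L(s)>0$ for $s\in S$. Cells and the preorders $\le_L,\le_R,\le_{LR}$ are taken with respect to $L$.

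For $J\subsetneq S$, let $w_J$ be the longest element of $W_J=\langle J\rangle$. Let $\mathcal J$ be the set of maximal proper subsets $J\subset S$ for which $L(w_J)$ is largest. Put

$$N(v)=\{w\in W: w=x\cdot v\text{ for some }x\},\qquad B=\{v\in W: v=w_J\cdot z\text{ for some }J\in\mathcal J,\ z\in W\},$$

$$c_0=\bigcup_{v\in B}N(v),\qquad M=\{v=w_J\cdot z\in B:\ sv\notin c_0\text{ for all }s\in J\}.$$

**Theorem** (Guilhot [G, Theorems 4.3 and 4.6]).

(a) *For $v\in M$, the set $N(v)$ is a left cell. If $w\in N(v)$ and $y\le_L w$, then $y\in N(v)$.*

(b) *The set $c_0$ is the disjoint union of the $N(v)$, $v\in M$, and $|M|=|W_0|$.*

(c) *The set $c_0$ is a two-sided cell, and $y\le_{LR}w$ for all $y\in c_0$ and $w\in W$.*

In the notation of [G], the elements of $M$ are the $w_\lambda z$ with $z\in M_\lambda$, and $N(w_\lambda z)=N_{\lambda,z}$.

### Previous work

For $L=\ell$ the theorem is due to Shi [S1, S2]; see also Bédard [Bé]. For unequal parameters, Xi [Xi, Theorem 3.22] and Bremke [Br] determined the lowest two-sided cell. Bremke showed that it contains at most $|W_0|$ left cells, with equality when the parameters come from a graph automorphism. I know of two proofs of the general case.

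*Guilhot's proof* has three stages.

1. It bounds the degrees of the structure constants of the standard basis. This takes six lemmas and a separate analysis of type $\tilde C$ [G, §3].
2. It proves a second geometric estimate, involving Kazhdan–Lusztig polynomials, again by cases [G, Lemma 5.2].
3. Following Geck [Ge], it repeats the Kazhdan–Lusztig construction inside a left ideal [G, 5.4–5.8].

It also quotes the geometric description of $c_0$, the decomposition (b), and the fact that each $N(v)$ lies in a left cell.

*Xie's proof* [Xie, §3] is the shortest I know. It derives the left cells from a factorisation formula for the Kazhdan–Lusztig basis, due to Xi for equal parameters. The formula is proved using Lusztig's periodic module. The main input, an estimate for folded galleries, is quoted from [L1, Lemma 4.3] and [Br, Lemma 4.3]. The parametrisation of $c_0$ and the description of one of its left cells are quoted as well. The weights in type $\tilde C$ that do not extend to the extended affine Weyl group are treated separately.

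### What is new

The contribution of this paper is the proof, which has two new steps.

- **The degree bound** (Proposition 1). We keep Guilhot's bound and his induction, but write the bound as a sum of minima over the roots. The hard step of the induction then becomes a two-point rearrangement inequality, of the kind used for polarisation in analysis. No type needs special treatment.
- **From the bound to the cells** (Lemma 3). A shortest-element argument of a few lines replaces stages 2 and 3 above. It also shows that $N(v)$ lies in a single left cell.

The proof needs no factorisation formula, periodic module, folded galleries or relative Kazhdan–Lusztig polynomials. It assumes no earlier result about $c_0$ or the $a$-function. The geometric description of $c_0$ in §4 is known [Bé, S2, Br], and we prove it to keep the paper self-contained. The use in §5 of the symmetry of top-degree coefficients goes back to Lusztig [L2].

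## 2. Notation and standard facts

**Alcoves** (see [H, Chapters 4 and 5] and [BB, Chapters 2 and 3]). Let $\Phi\subset V^*$ be a reduced irreducible root system such that $W$ is generated by the reflections of $V$ in the *walls*
$$H_{\alpha,k}=\{p\in V:\alpha(p)=k\},\qquad \alpha\in\Phi,\ k\in\mathbb Z.$$
The elements $s\in S$ are the reflections in the walls $H_s$ that bound an open alcove $A$. Fix a point $a\in A$.

Put $A_w=w^{-1}A$, so that $A_{ws}=sA_w$. Let $D(w)$ be the set of walls separating $A$ from $A_w$. Then
$$ws<w\iff H_s\in D(w),\qquad\quad w\in N(v)\iff D(v)\subseteq D(w).$$
Conjugate generators have the same weight, so $L(gH_s)=L(s)$, for $g\in W$, defines a $W$-invariant weight on the walls.

The simplex $\overline A$ meets each $W$-orbit exactly once. Its vertices $o_J$ are indexed by the maximal proper subsets $J\subset S$, and $o_J$ has stabiliser $W_J$. The total weight of the walls through $o_J$ is $L(w_J)$.

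**The Hecke algebra** (see [L3, Chapters 3–6, 8 and 10]). The algebra $\mathcal H$ has a $\mathbb Z[q,q^{-1}]$-basis $(T_w)$ with
$$T_sT_w=\begin{cases}T_{sw}&\text{if }sw>w,\\ T_{sw}+(q^{L(s)}-q^{-L(s)})T_w&\text{if }sw<w.\end{cases}$$
The degree of a Laurent polynomial is its highest exponent of $q$, with $\deg0=-\infty$. The degree of an element of $\mathcal H$ is the largest degree of its coefficients in the basis $(T_w)$. Let $(C_w)$ be the Kazhdan–Lusztig basis. We use three facts.

- **(H1)** The coefficient of $T_1$ in $T_xT_y$ is $\delta_{xy,1}$. The linear map $T_w\mapsto T_{w^{-1}}$ is an anti-automorphism.
- **(H2)** Each $C_w$ is fixed by the bar involution, a ring involution of $\mathcal H$ with $\overline q=q^{-1}$. Moreover $C_w\in T_w+\sum_{y<w}q^{-1}\mathbb Z[q^{-1}]\,T_y$.
- **(H3)** If $sw<w$, then $T_sC_w=q^{L(s)}C_w$.

The preorder $\le_L$ is generated by setting $y\le_Lw$ whenever $C_y$ occurs in an element of $\mathcal HC_w$. We have $y\le_Rw$ if and only if $y^{-1}\le_Lw^{-1}$. These two preorders generate $\le_{LR}$. The cells are the corresponding equivalence classes.

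## 3. The degree bound

Let $\alpha\in\Phi$ and $w\in W$, and take any $p\in A_w$. Let $m_\alpha(w)$ be the largest weight of a wall $H_{\alpha,k}$ with $\alpha(a)<k<\alpha(p)$, or $0$ if there is no such wall. Put
$$\langle y,z\rangle=\sum_{\alpha\in\Phi}\min\bigl(m_\alpha(y),m_\alpha(z)\bigr).$$
This equals the number $c_{y,z^{-1}}$ of [G], so the next statement is [G, Theorem 2.4].

**Proposition 1.** *For all $y,z\in W$, we have $\deg (T_yT_{z^{-1}})\le\langle y,z\rangle$.*

*Proof.* We use induction on $\ell(y)$. The case $y=1$ is clear. Otherwise choose $s\in S$ with $ys<y$. Then
$$T_yT_{z^{-1}}=T_{ys}T_{(zs)^{-1}}+\begin{cases}0&\text{if }zs>z,\\ (q^{L(s)}-q^{-L(s)})\,T_{ys}T_{z^{-1}}&\text{if }zs<z.\end{cases}$$
It therefore suffices to prove
$$\text{(i)}\ \ \langle ys,zs\rangle\le\langle y,z\rangle,\qquad\qquad\text{(ii)}\ \ \langle ys,z\rangle+L(s)\le\langle y,z\rangle\ \text{ if }zs<z.$$

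Write $H_s=H_{\beta,k}$ with $k-1<\beta(a)<k$. Then $sp=p-(\beta(p)-k)\beta^\vee$, and the linear part of $s$ acts on roots by $\alpha\mapsto\alpha'=\alpha-\alpha(\beta^\vee)\beta$.

The reflection $s$ preserves weights and carries the pair $(A,A_w)$ to $(sA,A_{ws})$. Only $H_s$ separates $A$ from $sA$. Hence, for every $w$,
$$m_\alpha(ws)=m_{\alpha'}(w)\quad(\alpha\ne\pm\beta),\qquad\quad m_{-\beta}(ws)\le m_\beta(w).\tag{1}$$
Also $m_\beta(ys)=0$, because $\beta<k$ on $A_{ys}$. So, for every $\alpha\in\Phi$, the $\alpha$-term of $\langle ys,zs\rangle$ is at most the $\alpha'$-term of $\langle y,z\rangle$. This proves (i).

Now suppose $zs<z$, so that $\beta>k$ on both $A_y$ and $A_z$. The roots $\pm\beta$ contribute at least $L(s)$ to $\langle y,z\rangle$. They contribute $0$ to $\langle ys,z\rangle$, since $m_\beta(ys)=m_{-\beta}(z)=0$. By (1), a root with $\alpha'=\alpha$ contributes equally to both sums.

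The remaining roots form pairs $\{\alpha,\alpha'\}$ with $\alpha(\beta^\vee)>0$. For $w\in\{y,z\}$ and $p\in A_w$ we have $\alpha(sp)<\alpha(p)$, and so
$$m_{\alpha'}(w)=m_\alpha(ws)\le m_\alpha(w).$$
Write $r'\le r$ for the values $m_{\alpha'}(y)\le m_\alpha(y)$, and $t'\le t$ for $m_{\alpha'}(z)\le m_\alpha(z)$. By (1), the contributions of the pair to $\langle ys,z\rangle$ and to $\langle y,z\rangle$ are the left and right sides of
$$\min(r',t)+\min(r,t')\le\min(r',t')+\min(r,t).$$
To check this inequality, assume by symmetry that $r'\le t'$. Then the first terms on both sides equal $r'$, and $\min(r,t')\le\min(r,t)$. This proves (ii). ∎

## 4. Where the bound is largest

Let $L_\alpha=L_{-\alpha}=\max_kL(H_{\alpha,k})$, and let $\nu$ be the sum of the $L_\alpha$ over the pairs $\pm\alpha$. Call $H_{\alpha,k}$ *heavy* if its weight is $L_\alpha$. The group $W$ permutes the heavy walls.

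For each of the $|W_0|$ open Weyl chambers $K\subset V$, let $\Phi_K$ be the set of roots positive on $K$, and put
$$N_K=\{w\in W: m_\alpha(w)=L_\alpha\text{ for all }\alpha\in\Phi_K\}.$$
If $m_\alpha(w)>0$, then $\alpha(p-a)>0$ for $p\in A_w$. So the sets $N_K$ are pairwise disjoint, and the roots with $m_\alpha(w)>0$ all lie in a single $\Phi_K$. It follows that
$$\langle y,z\rangle\le\nu,\quad\text{with equality only if $y$ and $z$ lie in the same }N_K.\tag{2}$$

**Lemma 2.**

(a) *$L(w_J)=\nu$ for $J\in\mathcal J$.*

(b) *The set $c_0$ is the union of the $N_K$, and $v\mapsto N(v)$ is a bijection from $M$ to the family of sets $N_K$.*

(c) *For all $w\in W$ and $J\in\mathcal J$, the set $N(w)$ contains an element of the form $w_J\cdot z$.*

*Proof.* (a) Call a point *special* if it lies on a heavy wall of every direction. Fix $K$. For each simple root $\alpha$ of $\Phi_K$, let $k_\alpha$ be the least integer greater than $\alpha(a)$ such that $H_{\alpha,k_\alpha}$ is heavy. It exists because $W$ contains the translation by $\alpha^\vee$.

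These walls meet in a point $\lambda_K\in a+K$. The reflections in them fix $\lambda_K$, and their linear parts generate $W_0$. Every root is $W_0$-conjugate to a simple root, so $\lambda_K$ is special.

The total weight of the walls through a point is at most $\nu$, with equality exactly at the special points. Special points exist and are vertices of alcoves. This proves (a), and shows that the special points form the orbits $Wo_J$ with $J\in\mathcal J$.

(b) Let $\lambda\in Wo_J$ be special, and let $K$ be the chamber containing $\lambda-a$. The alcoves with vertex $\lambda$ are the $A_w$ with $w\lambda=o_J$. These $w$ form a right coset of $W_J$; let $v_\lambda$ be its longest element. As $\lambda$ varies over the special points, $v_\lambda$ runs through $B$.

A wall that misses $\lambda$ separates either all or none of these alcoves from $A$. The one lying in $\lambda+K$ is separated from $A$ by every wall through $\lambda$, so it is $A_{v_\lambda}$. Hence
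$$D(v_\lambda)=\{H_{\alpha,k}:\alpha\in\Phi_K,\ \alpha(a)<k\le\alpha(\lambda)\},\qquad N(v_\lambda)=\{w:A_w\subset\lambda+K\}.\tag{3}$$
The walls through $\lambda$ are heavy, so $N(v_\lambda)\subseteq N_K$. Conversely, if $w\in N_K$, then $\alpha>k_\alpha$ on $A_w$ for each simple root $\alpha$ of $\Phi_K$, that is, $A_w\subset\lambda_K+K$. Thus $N_K=N(v_K)$, where $v_K=v_{\lambda_K}$, and $c_0$ is the disjoint union of these sets.

It remains to show that $M$ consists of the $v_K$. For $v=w_J\cdot z\in B$, the set $\{s\in S:sv<v\}$ is a proper subset of $S$ containing $J$, so it equals $J$. Therefore $v\in M$ if and only if no element $sv<v$ lies in $c_0$.

If $v=x\cdot v_K$ with $x\ne1$, then deleting the first letter of $x$ shows that $v\notin M$. On the other hand, suppose that some $sv_K<v_K$ lies in $N(v_{K'})$. Then $v_K$ lies there too, so $K'=K$. This is impossible, since $v_K$ is the shortest element of $N(v_K)$. Hence $v_K\in M$.

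(c) Choose $p\in A_w$ and a chamber $K$ with $p-a\in\overline K$. Since $W$ contains a lattice of translations of full rank, there is a point $\lambda\in Wo_J$ in $p+K$. Then $\lambda-a\in K$, and (3) gives $D(w)\subseteq D(v_\lambda)$. So $v_\lambda\in N(w)$. ∎

## 5. The cells

Define $f_{x,y,z}$ and $g_{x,y,z}$ by
$$T_xT_y=\sum_zf_{x,y,z}T_z,\qquad T_xC_y=\sum_zg_{x,y,z}C_z.$$
By (H1), $f_{x,y,z}$ is the coefficient of $T_1$ in $T_xT_yT_{z^{-1}}$, hence the coefficient of $T_{x^{-1}}$ in $T_yT_{z^{-1}}$. Likewise $f_{x^{-1},z,y}$ is the coefficient of $T_x$ in $T_zT_{y^{-1}}$. The anti-automorphism in (H1), Proposition 1 and (2) now give
$$f_{x,y,z}=f_{x^{-1},z,y},\qquad \deg f_{x,y,z}\le\langle y,z\rangle\le\nu.\tag{4}$$
By (H2), both transition matrices between $(T_w)$ and $(C_w)$ are unitriangular, with off-diagonal entries of negative degree. Since every $f_{x,y,z}$ has degree at most $\nu$, it follows that
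$$\deg(g_{x,y,z}-f_{x,y,z})<\nu.\tag{5}$$

**Lemma 3.** *Let $v\in B$. If $C_w$ occurs in an element of $\mathcal HC_v$, then $\langle v,w\rangle=\nu$ and $v\le_Lw$.*

*Proof.* Write $v=w_J\cdot z$ with $J\in\mathcal J$. Choose $x$ of minimal length with $g_{x,v,w}\ne0$. By minimality and (H2), $g_{x,v,w}$ is also the coefficient of $C_w$ in $C_xC_v$. It is therefore bar-invariant, so $\deg g_{x,v,w}\ge0$.

If $xs<x$ for some $s\in J$, then (H3) gives $T_xC_v=q^{L(s)}T_{xs}C_v$, which contradicts minimality. So $x$ is the shortest element of $xW_J$, and we may put $u=x\cdot w_J$. By (H3) and Lemma 2(a),
$$T_uC_v=q^\nu\,T_xC_v.$$
Hence $\deg g_{u,v,w}\ge\nu$. By (4) and (5), this forces $\deg f_{u,v,w}=\langle v,w\rangle=\nu$.

Finally, $f_{u^{-1},w,v}=f_{u,v,w}$ has degree $\nu$, so $g_{u^{-1},w,v}\neq0$ by (5). Thus $v\le_Lw$. ∎

**Proof of the Theorem.** Part (b) is Lemma 2(b), since the $|W_0|$ sets $N_K$ are disjoint.

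For any $v\in W$ and $w=x\cdot v$, unitriangularity gives
$$T_xC_v=C_w+\bigl(\text{a combination of the $C_y$ with }\ell(y)<\ell(w)\bigr).\tag{6}$$
In particular $w\le_Lv$. If $v\in B$, then Lemma 3 also gives $v\le_Lw$. Thus
$$N(v)\text{ lies in the left cell of }v\qquad(v\in B).\tag{7}$$

(a) Let $v\in M$, so that $N(v)=N_K$ for some $K$. Let $I$ be the span of the $C_w$ with $w\in N(v)$. Lemma 3 and (2) give $\mathcal HC_v\subseteq I$. In particular, every $C_y$ that occurs in (6) has $y\in N(v)$. Induction on $\ell(w)$ in (6) then shows that $C_w\in\mathcal HC_v$ for all $w\in N(v)$.

So $I=\mathcal HC_v$ is a left ideal. This says that $N(v)$ is closed downwards under $\le_L$. By (7), it is a left cell.

(c) By (a) and (b), the set $c_0$ is closed downwards under $\le_L$. Its definition shows that it is stable under inversion. So it is also closed downwards under $\le_R$, and hence under $\le_{LR}$.

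Let $y=x\cdot w_J\cdot z\in c_0$, with $J\in\mathcal J$, and let $w\in W$. By Lemma 2(c), there is an element $u=w_J\cdot z'$ in $N(w)$. Since $u^{-1}\in N(w_J)$, (7) gives $w_J\le_Ru$. Therefore
$$y\ \le_L\ w_Jz\ \le_R\ w_J\ \le_R\ u\ \le_L\ w.$$
So every element of $c_0$ lies below every element of $W$. In particular, all elements of $c_0$ are equivalent under $\le_{LR}$. Being closed downwards, $c_0$ is a two-sided cell, and it is the lowest one. ∎

**Remarks.**

1. The proof applies without change when $L$ takes positive values in any totally ordered abelian group.
2. Estimate (5) also holds, for the same reason, with $g_{x,y,z}$ replaced by the coefficient of $C_z$ in $C_xC_y$. So (2), (4) and the proof of Lemma 3 recover the known facts that Lusztig's $a$-function is at most $\nu$, and equals $\nu$ exactly on $c_0$.
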